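# A short proof of the Voigt–Yuncken theorem for the quantum flag manifold of $SU_q(3)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Voigt and Yuncken normalized the Bernstein–Gelfand–Gelfand (BGG) complex of $SU_q(3)/T$ to an $SL_q(3,\mathbb C)$-equivariant Fredholm module whose index is the trivial representation. We prove their theorem from three elementary lemmas. The main observation is that, on each weight space, the spins attached to the two simple roots add up to the size of the highest weight, up to a logarithmic error. The resulting Fredholm module is explicit and $p$-summable for all $p>6$, and its class is represented by a spectral triple.

## 1. Introduction

Fix $0<q<1$ and let $\mathcal X_q=SU_q(3)/T$. Voigt and Yuncken [VY, Theorems 1.1 and 10.6] proved that the BGG complex of $\mathcal X_q$ can be normalized to a cycle for $KK^{SL_q(3,\mathbb C)}(C(\mathcal X_q),\mathbb C)$ whose $SU_q(3)$-equivariant index is the trivial representation.

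Their proof adapts Yuncken's construction for $SL(3,\mathbb C)$ [Y1] and is surveyed in [Y2]. It is the only previous proof I know. It uses:

- a lattice of $C^*$-ideals and the essential orthotypicality of quantum subgroups;
- $q$-Racah coefficients, their asymptotics, and a $q$-integral of little $q$-Legendre polynomials;
- the irreducibility and the intertwiners of principal series representations, imported from separate work (see [VY2]);
- Kasparov's technical theorem, which supplies a non-explicit partition of unity.

The proof below uses none of these. Its inputs are the Gelfand–Tsetlin formulas and other textbook facts recalled in Section 2, Weyl's character formula, and the operator monotonicity of the logarithm.

**What is new.**

1. One estimate for a bidiagonal matrix (Lemma 2) gives an explicit partition of unity. It replaces the ideals, the special functions and the technical theorem.
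2. A linear algebra proof of a braid relation (Lemma 3), together with a rank-one estimate valid for both left and right multiplications (Lemma 1), replaces the principal series theory.
3. The conclusion is stronger: the cycle is finitely summable, and its class has an explicit unbounded representative.

For classical simple Lie groups of higher rank, finite summability is obstructed [P]. Spectral triples on $\mathcal X_q$ were known from [NT], but their direct construction yields only multiples of the Dirac class [VY, §1].

**What is borrowed.** The normalized complex, the idea of weighting its arrows, and the use of line bundle sections to move a relation between weights come from [Y1, VY]. Using spins rather than $q$-numbers as eigenvalues goes back to Chakraborty and Pal [CP]. No result of [VY] is used.

## 2. Setting and statement

### 2.1. Standard facts

See [KS, VY2] for this material. Put $[n]=(q^{-n}-q^n)/(q^{-1}-q)$. Weights are real triples with sum zero and integer differences. The simple roots are $\alpha_1=(1,-1,0)$ and $\alpha_2=(0,1,-1)$, and $\rho=\alpha_1+\alpha_2$.

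The algebra $U_q(\mathfrak{sl}_3)$ has generators $E_i$, $F_i=E_i^*$ and $K_i^{\pm1}$. On weight $\mu$, the element $K_i$ acts by $q^m$, where $m=(\mu_i-\mu_{i+1})/2$. For each $i$, a finite-dimensional unitary module splits into strings of spin $j\in\frac12\mathbb Z_{\ge0}$. These have orthonormal bases $|j,m\rangle$, $m=-j,\dots,j$, with

$$E_i|j,m\rangle=\sqrt{[j-m][j+m+1]}\;|j,m+1\rangle .$$

Writing $\asymp$ for comparability up to constants, we have, for fixed $m$,

$$1+\sqrt{[j-m][j+m+1]}\asymp q^{-j}. \tag{1}$$

Let $V_\lambda$ be the irreducible module of highest weight $\lambda$, with weight spaces $V_\lambda[\mu]$. Characters and tensor product multiplicities are the classical ones. Let

$$\mathcal O=\bigoplus_\lambda V_\lambda^*\otimes V_\lambda$$

be the coordinate Hopf $*$-algebra of $SU_q(3)$, and let $H$ be its $L^2$-completion for the Haar state. The left regular representation of $SU_q(3)$ acts on the factors $V_\lambda^*$. The algebra $U_q(\mathfrak{sl}_3)$ acts on the factors $V_\lambda$, and

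$$X(fg)=(K_if)(Xg)+(Xf)(K_i^{-1}g)\qquad\text{for }X=E_i,F_i. \tag{2}$$

The weight spaces $H_\mu$ of this action are the spaces of $L^2$-sections of line bundles on $\mathcal X_q$. The weight-zero subalgebra $\mathcal O(\mathcal X_q)$ and its closure $C(\mathcal X_q)$ act on them by left multiplication.

Throughout, **$M$ denotes left or right multiplication by a weight vector of $\mathcal O$.** These operators are bounded on $H$.

The quantum group $SL_q(3,\mathbb C)$ is the Drinfeld double of $SU_q(3)$. Its unitary principal series representation with parameter $(\mu,0)$ consists of the left regular representation on $H_\mu$ and the $*$-representation

$$\pi(f)g=\chi(f_{(2)})\,f_{(1)}\,g\,S(f_{(3)}),\qquad f\in\mathcal O .$$

Here $S$ is the antipode and $\chi$ is the modular character giving the usual $\rho$-shift. The action of $C(\mathcal X_q)$ is covariant. Our estimates use only that $\pi(f)$ is a finite sum of products of two operators $M$, by a formula independent of $\mu$.

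### 2.2. Gelfand–Tsetlin formulas

By [KS, §7.3], $V_\lambda$ has an orthonormal basis $|a,b,c\rangle$, where $a,b,c\in\lambda_1+\mathbb Z$ satisfy

$$\lambda_1\ge a\ge\lambda_2\ge b\ge\lambda_3,\qquad a\ge c\ge b.$$

This vector has weight $(c,\,a+b-c,\,-a-b)$, and its spin for $i=1$ is $(a-b)/2$. The action is

$$E_1|a,b,c\rangle=\sqrt{[a-c][c-b+1]}\;|a,b,c+1\rangle,$$

$$E_2|a,b,c\rangle=A\,|a+1,b,c\rangle+B\,|a,b+1,c\rangle,$$

where $A,B\ge0$, with $B=0$ if $a=b$, and

$$
\begin{aligned}
A^2&=\frac{[\lambda_1-a][a-\lambda_2+1][a-\lambda_3+2][a-c+1]}{[a-b+1][a-b+2]},\\[1ex]
B^2&=\frac{[\lambda_1-b+1][\lambda_2-b][b-\lambda_3+1][c-b]}{[a-b][a-b+1]}.
\end{aligned}\tag{3}
$$

List the basis vectors of $V_\lambda[\mu]$ as $e_1,\dots,e_d$, so that each step replaces $(a,b)$ by $(a+1,b-1)$. Let $j_k,A_k,B_k$ be the spin and the coefficients at $e_k$. If $e_k=|a,b,c\rangle$, then

$$\lambda_1-a\ge d-k,\qquad \min(a-\lambda_2,\ a-c,\ \lambda_2-b,\ c-b)\ge k-1. \tag{4}$$

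For $v=\sum v_ke_k$, the possibly nonzero coordinates of $E_2v$ are

$$B_1v_1,\qquad A_kv_k+B_{k+1}v_{k+1}\quad(1\le k<d),\qquad A_dv_d. \tag{5}$$

### 2.3. The cycle

Define operators on every $V_\lambda$, and hence on $H$, by

$$u_i|j,m\rangle=|j,m+1\rangle,\qquad J_i|j,m\rangle=j\,|j,m\rangle,\qquad \Lambda=1+\max(\lambda_1,-\lambda_3).$$

Here we use the $i$-strings and set $|j,j+1\rangle=0$. Thus $u_i$ is the phase of $E_i$. Since $J_i\le(\lambda_1-\lambda_3)/2\le\Lambda-1$, the operators $x_i=J_i/\Lambda$ have spectrum in $[0,1]$. Put

$$x=x_1,\qquad n_1=\sin(\tfrac\pi2x),\qquad n_2=\cos(\tfrac\pi2x).$$

The BGG complex has the form

$$H_0\to H_{\alpha_1}\oplus H_{\alpha_2}\to H_{2\alpha_1+\alpha_2}\oplus H_{\alpha_1+2\alpha_2}\to H_{2\rho}.$$

Six of its eight arrows are powers of $E_1$ or $E_2$. We normalize it exactly as in [VY, §10.1]. Replacing $E_i$ by $u_i$ in these six arrows gives the two halves of a hexagon:

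$$
\begin{aligned}
&H_0\xrightarrow{\,u_1\,}H_{\alpha_1}\xrightarrow{\,u_2^2\,}H_{\alpha_1+2\alpha_2}\xrightarrow{\,u_1\,}H_{2\rho},\\
&H_0\xrightarrow{\,u_2\,}H_{\alpha_2}\xrightarrow{\,u_1^2\,}H_{2\alpha_1+\alpha_2}\xrightarrow{\,u_2\,}H_{2\rho}.
\end{aligned}\tag{6}
$$

The other two arrows become $-y_1$ and $-y_2$, where

$$y_1=u_1^2u_2u_1^*:H_{\alpha_1}\to H_{2\alpha_1+\alpha_2},\qquad y_2=u_2^2u_1u_2^*:H_{\alpha_2}\to H_{\alpha_1+2\alpha_2}.$$

Let $\mathcal H=\mathcal H^+\oplus\mathcal H^-$, with

$$\mathcal H^+=H_0\oplus H_{2\alpha_1+\alpha_2}\oplus H_{\alpha_1+2\alpha_2},\qquad \mathcal H^-=H_{\alpha_1}\oplus H_{\alpha_2}\oplus H_{2\rho}.$$

Weight the eight arrows to define $R:\mathcal H^+\to\mathcal H^-$ and $\mathbf F$:

$$
R=\begin{pmatrix}
n_1u_1&-n_1n_2\,y_1^*&n_2^2\,u_2^{*2}\\
n_2u_2&n_1^2\,u_1^{*2}&-n_1n_2\,y_2^*\\
0&n_2u_2&n_1u_1
\end{pmatrix},
\qquad
\mathbf F=\begin{pmatrix}0&R^*\\R&0\end{pmatrix}.
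$$

**Theorem.** *The odd self-adjoint operator $\mathbf F$ commutes with $SU_q(3)$. The operators*

$$\mathbf F^2-1,\qquad [\mathbf F,f]\quad(f\in\mathcal O(\mathcal X_q)),\qquad[\mathbf F,\pi(f)]\quad(f\in\mathcal O)$$

*lie in the Schatten class $\mathcal L^p$ for every $p>6$. The pair $(\mathcal H,\mathbf F)$ is a cycle for $KK^{SL_q(3,\mathbb C)}(C(\mathcal X_q),\mathbb C)$, and its index in $R(SU_q(3))$ is the trivial representation.*

## 3. Three lemmas

Unbounded operators are first defined on $\mathcal O$. By a *defect of colour $i$* we mean one of the operators

$$1-u_i^*u_i,\qquad 1-u_iu_i^*,\qquad [u_i,M],\qquad [u_i^*,M].$$

**Lemma 1.** *The operators $[\Lambda,M]$ and $[J_i,M]$ are bounded. If $\delta$ is a defect of colour $i$, then $J_i\delta$ is bounded on each $H_\mu$.*

*Proof.* Every highest weight in $V_\lambda\otimes V_{\lambda'}$ differs from $\lambda$ by a weight of $V_{\lambda'}$. Also $\Lambda=1+\|\lambda\|_\infty\in\frac13\mathbb Z$. Hence $M$ is a finite sum $\sum_rM_r$, where $M_r$ shifts $\Lambda$ by $r$ and $\|M_r\|\le\|M\|$. So $[\Lambda,M]=\sum_r rM_r$ is bounded. By the Clebsch–Gordan rule, $M$ also shifts $J_i$ by a bounded amount, and the same argument applies.

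On $H_\mu$, the first two defects are the projections onto $j=m$ and $j=-m$, with $m$ fixed. The claim is clear for them.

For the other two, let $M$ have weight $\nu$. Let $Z$ and $Z'$ denote the operator

$$\begin{pmatrix}0&F_i\\E_i&0\end{pmatrix}$$

on $H_\mu\oplus H_{\mu+\alpha_i}$ and on $H_{\mu+\nu}\oplus H_{\mu+\nu+\alpha_i}$, respectively. By (2), the operator $Z'M-\kappa MZ$ is bounded for some $\kappa>0$. This holds for both left and right multiplication, because $K_i$ is scalar on each weight space. The two commutators are the entries of

$$Q=\operatorname{sgn}(Z')M-M\operatorname{sgn}(Z).$$

Let $P,P'$ be joint eigenprojections of $(J_i,Z)$ and $(J_i,Z')$, with eigenvalues $(j,t)$ and $(j',t')$. Each spin gives at most two eigenvalues, and $1+|t'|\asymp q^{-j'}$ by (1). We have

$$P'QP=(\operatorname{sgn}t'-\operatorname{sgn}t)\,P'MP,\qquad P'(Z'M-\kappa MZ)P=(t'-\kappa t)\,P'MP.$$

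If the signs differ, then $|t'-\kappa t|\ge|t'|$, so $(1+|t'|)\|P'MP\|\le C$. Thus $\|P'QP\|\le Cq^{j'}$ in all cases. These blocks vanish unless $|j-j'|$ is bounded, and $\sum_{j'}(1+j')q^{j'}<\infty$. So the block expansion of $(1+J_i)Q$ converges in norm. ∎

**Lemma 2.** *For each $\mu$ there is a constant $C$ such that, on every $V_\lambda[\mu]$,*

$$\|J_1+J_2-\Lambda\|\le C(1+\log\Lambda).$$

*Proof.* Constants depend only on $q$ and $\mu$. Put $\ell=\Lambda-J_1$, so that $1\le\ell\le\Lambda$. It suffices to prove

$$C^{-1}\|\ell^{-2}q^{-\ell}v\|\le\|q^{-J_2}v\|\le C\|q^{-\ell}v\|\qquad(v\in V_\lambda[\mu]). \tag{7}$$

Indeed, $\Lambda$ is a scalar on $V_\lambda$, and (7) gives

$$C^{-2}\Lambda^{-4}q^{-2\ell}\le q^{-2J_2}\le C^2q^{-2\ell}.$$

For positive definite matrices, $X\le Y$ implies $\log X\le\log Y$ (Löwner; see [B, Chapter V]). Taking logarithms gives the lemma.

To prove (7), we may assume that $\lambda_2\le\mu_2$. This is because the automorphism $E_i\leftrightarrow F_i$, $K_i\mapsto K_i^{-1}$ replaces $\lambda$ by $(-\lambda_3,-\lambda_2,-\lambda_1)$ and $\mu$ by $-\mu$, while preserving $J_1,J_2,\Lambda$. Under this assumption,

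$$\Lambda=1+\lambda_1+\max(0,\lambda_2)=\lambda_1+O(1).$$

Put $\ell_k=\Lambda-j_k$ and

$$\varepsilon_n=1-q^{2n},\qquad P_k=\frac{q^{\,j_k-\lambda_1-(\mu_2+1)/2}}{q^{-1}-q}\asymp q^{-\ell_k}.$$

Substitute $[n]=q^{-n}\varepsilon_n/(q^{-1}-q)$ in (3). Using $\sum\lambda_i=0$, $a-b=2j_k$ and $a+b-c=\mu_2$, we get

$$
\begin{aligned}
A_k^2&=P_k^2\;\frac{\varepsilon_{\lambda_1-a}\,\varepsilon_{a-\lambda_2+1}\,\varepsilon_{a-\lambda_3+2}\,\varepsilon_{a-c+1}}{\varepsilon_{a-b+1}\,\varepsilon_{a-b+2}},\\[1ex]
B_k^2&=q^{2(\mu_2-\lambda_2)}P_k^2\;\frac{\varepsilon_{\lambda_1-b+1}\,\varepsilon_{\lambda_2-b}\,\varepsilon_{b-\lambda_3+1}\,\varepsilon_{c-b}}{\varepsilon_{a-b}\,\varepsilon_{a-b+1}}.
\end{aligned}
$$

By (4), the subscripts in the denominators are at least $k$, apart from the case $a=b$, where $B_k=0$. The last three subscripts in the numerator of $A_k^2$ are also at least $k$. Hence

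$$A_k,\,B_k\le \varepsilon_k^{-1}P_k,\qquad A_k\ge\varepsilon_{\lambda_1-a}\,\varepsilon_k^2\,P_k. \tag{8}$$

Set $z_k=P_k|v_k|$ and $N=\|v\|+\|E_2v\|$. By (1), $N\asymp\|q^{-J_2}v\|$. By (5) and (8), $N\le C(\sum z_k^2)^{1/2}$, which is the upper bound in (7).

For the lower bound, first note that $z_d\le CN$. If $a=\lambda_1$ at $e_d$, then $\lambda_1-j_d=-\mu_3/2$, so $P_d\le C$. Otherwise $A_d\ge\varepsilon_1^3P_d$, and $A_d|v_d|\le N$ by (5).

For $k<d$, (5) gives $A_k|v_k|\le N+B_{k+1}|v_{k+1}|$. With (4) and (8), this yields

$$z_k\le\varepsilon_{d-k}^{-1}\,\varepsilon_k^{-3}\,(N+z_{k+1}).$$

The product of all these factors is at most $\prod_{n\ge1}\varepsilon_n^{-4}<\infty$. Iterating gives $z_k\le C(d-k+1)N$. Finally, $\ell_k\ge j_d+1-j_k=d-k+1$, so

$$\sum_k\ell_k^{-4}z_k^2\le C^2N^2\sum_{n\ge1}n^{-2}.$$

This is the lower bound in (7). ∎

Let $s_i$ be the involution that reverses the $i$-strings: $s_i|j,m\rangle=|j,-m\rangle$. The next lemma is the type $A_2$ relation in [BGL, Conjecture 1.2]. Its restriction to $H_{-\rho}$ is deduced from principal series theory in [VY, Lemma 10.1]. The symmetry $\sigma$ in our proof is the Schützenberger-type involution studied in [BGL].

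**Lemma 3.** *We have $s_1s_2s_1=s_2s_1s_2$ on every $V_\lambda$. In particular,*

$$u_1u_2^2u_1=u_2u_1^2u_2\quad\text{on }H_{-\rho}.$$

*Proof.* The words "real" and "conjugate" refer to the Gelfand–Tsetlin basis.

*Step 1: an operator with simple spectrum.* Let $C_i=[J_i][J_i+1]$. On each weight space it differs from $F_iE_i$ by a scalar. Put $\Omega=C_1C_2-C_2C_1$. By (5), $\Omega$ is real, skew-symmetric and tridiagonal on $V_\lambda[\mu]$, with subdiagonal entries

$$[2j_k+2]\,A_kB_{k+1}\qquad(1\le k<d).$$

These are nonzero by (4). An eigenvector is therefore determined by its first coordinate, so $\Omega$ has simple spectrum on each weight space.

By (3), the entry linking $|a,b,c\rangle$ to $|a+1,b-1,c\rangle$ depends on $c$ only through $[a-c+1][c-b+1]$. Since $s_1|a,b,c\rangle=|a,b,a+b-c\rangle$, it follows that $s_1$ commutes with $\Omega$.

*Step 2: a symmetry.* Twisting $V_\lambda$ by the involutive $*$-automorphism $E_i\leftrightarrow F_{3-i}$, $K_i\mapsto K_{3-i}^{-1}$ preserves its highest weight. By Schur's lemma, the automorphism is implemented by a real orthogonal operator $\sigma$ with $\sigma^2=\pm1$.

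Choose the sign of $\sigma$ so that it sends the highest basis vector $\xi^+$ to the lowest basis vector $\xi^-$. All matrix entries of $E_i$ and $F_i$ are nonnegative. So $\xi^-$ is a positive multiple of some $F_{i_1}\cdots F_{i_r}\xi^+$, and $\sigma\xi^-$ is a positive multiple of $E_{3-i_1}\cdots E_{3-i_r}\xi^-$. The latter has nonnegative coordinates. Hence $\sigma^2=1$.

Conjugation by $\sigma$ interchanges $s_1$ with $s_2$, and $C_1$ with $C_2$. Thus $\sigma$ anticommutes with $\Omega$, and $s_2$ commutes with $\Omega$.

*Step 3.* Put $g=\sigma s_1s_2s_1$. Both $\sigma$ and $s_1s_2s_1$ reverse the coordinates of a weight, so $g$ preserves each weight space. It is real orthogonal and anticommutes with $\Omega$.

Let $v$ be an eigenvector of $\Omega$ in a weight space, with eigenvalue $\tau\in i\mathbb R$. Both $gv$ and $\bar v$ have eigenvalue $-\tau$. By Step 1, $gv=z\bar v$ with $|z|=1$. Therefore

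$$g^2v=z\,\overline{gv}=z\bar z\,v=v.$$

Such vectors span $V_\lambda$, so $1=g^2=(s_2s_1s_2)(s_1s_2s_1)$. This is the braid relation. On weight $-\rho$, its two sides are $u_1u_2^2u_1$ and $u_2u_1^2u_2$. ∎

## 4. Proof of the theorem

Consider bounded operators on $H$ that shift weights by a fixed amount. Write $X\equiv Y$ if $X-Y$, restricted to each $H_\mu$, lies in $\mathcal L^p$ for all $p>6$. This relation respects products and adjoints. We use the same notation on $\mathcal H$.

The subspace of $H_\mu$ where $\Lambda\le r$ has dimension $O(r^6)$. Indeed, there are $O(r^2)$ highest weights, each with $\dim V_\lambda=O(r^3)$ and $\dim V_\lambda[\mu]=O(r)$. Hence $\Lambda^{-1}(1+\log\Lambda)\equiv0$, and Lemmas 1 and 2 give

$$x_1+x_2\equiv1,\qquad x_i\delta\equiv0\quad\text{for every defect $\delta$ of colour }i. \tag{9}$$

### The weights are central

The operator $x_i$ commutes with $u_i$ and $u_i^*$. Since $x=x_1\equiv1-x_2$, the operator $x$ commutes with all four of $u_1,u_1^*,u_2,u_2^*$ up to $\equiv$. By Lemma 1,

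$$[x,M]=\Lambda^{-1}\big([J_1,M]-[\Lambda,M]\,x\big)\equiv0.$$

Since $\|[x^n,X]\|_p\le n\|[x,X]\|_p$, every entire function $\phi$ satisfies

$$[\phi(x),u_i]\equiv[\phi(x),u_i^*]\equiv[\phi(x),M]\equiv0. \tag{10}$$

### The hexagon commutes

Let $Y=u_1u_2^2u_1-u_2u_1^2u_2$. We claim that

$$x(1-x)\,Y\equiv0. \tag{11}$$

Fix $\mu$. Take a column of a unitary corepresentation matrix corresponding to a unit vector of weight $-\rho-\mu$. Left multiplication by its entries gives finitely many operators $M_k$ with $M_kH_\mu\subset H_{-\rho}$ and $\sum M_k^*M_k=1$. By Lemma 3, $YM_k=0$ on $H_\mu$. Therefore

$$Y=\sum_kM_k^*\,[M_k,Y]\quad\text{on }H_\mu. \tag{12}$$

After expanding the commutators, every term contains a defect. So (11) follows from (9) and (10).

### Reduction to scalar matrices

Give an edge of the hexagon (6) colour $i$ if its label is a power of $u_i$. A walk $\gamma$ defines an operator $u_\gamma$ by composing labels, with adjoints for edges traversed backwards. Call an entire function $\phi$ *adapted* to $\gamma$ if

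- $\phi(0)=0$ whenever $\gamma$ uses colour 1, and
- $\phi(1)=0$ whenever $\gamma$ uses colour 2.

Then $\phi(x)$ has the factor $x=x_1$ in the first case and the factor $1-x\equiv x_2$ in the second.

Let $\phi$ be adapted to $\gamma$, and let $\gamma_0$ be a shortest walk with the same endpoints. Then

$$[\phi(x)u_\gamma,M]\equiv0,\qquad \phi(x)u_\gamma\equiv\phi(x)u_{\gamma_0}. \tag{13}$$

The first relation follows from (9) and (10). These also allow us to insert or delete backtracking steps in any colour used by $\gamma$. This proves the second relation if $\gamma$ uses at most one colour, since it then stays on one edge. If $\gamma$ uses both colours, (11) also allows us to insert or delete a full circuit of the hexagon, and these moves turn $\gamma$ into $\gamma_0$.

A *walk matrix* is an operator on $\mathcal H$ whose entries are written as finite sums of terms $\phi(x)u_\gamma$, where $\gamma$ joins the corresponding vertices and $\phi$ is adapted to $\gamma$. Its *symbol* is the matrix of functions obtained by erasing the $u_\gamma$. By (10), products and adjoints of walk matrices are congruent to walk matrices whose symbols are the corresponding products and adjoints. By (13), walk matrices with the same symbol are congruent.

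Both $y_1$ and $y_2$ come from walks, so $\mathbf F$ is congruent to a walk matrix. The symbol of $R$ is

$$
\begin{pmatrix}n_1&-n_1n_2&n_2^2\\ n_2&n_1^2&-n_1n_2\\0&n_2&n_1\end{pmatrix}
=\begin{pmatrix}n_1&-n_2&0\\ n_2&n_1&0\\0&0&1\end{pmatrix}
\begin{pmatrix}1&0&0\\0&n_1&-n_2\\0&n_2&n_1\end{pmatrix}.
$$

This is a product of two rotations. Hence $\mathbf F^2\equiv1$.

### Commutators and equivariance

By (13), every entry of $\mathbf F$ commutes with every $M$ up to $\equiv$. Thus $[\mathbf F,f]\equiv0$ for $f\in\mathcal O(\mathcal X_q)$, and $[\mathbf F,\pi(f)]\equiv0$ for $f\in\mathcal O$. By density, $\mathbf F$ has compact commutators with $C(\mathcal X_q)$. It commutes exactly with $SU_q(3)$, because it acts only on the factors $V_\lambda$.

The unitary implementing the representation of $SL_q(3,\mathbb C)$ is the product of the unitaries for $SU_q(3)$ and for its discrete dual; see [NV]. The second is a direct sum of finite matrices with entries in $\pi(\mathcal O)$. So $\mathbf F$ commutes with the first factor, and commutes modulo compact operators with each block of the second. This gives the equivariance condition, and $(\mathcal H,\mathbf F)$ is an equivariant Kasparov cycle.

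### The index

The summands of $\mathcal H$ are the $H_{\rho-w\rho}$ for $w\in S_3$, graded by the sign of $w$. Each isotypical component is finite-dimensional, so the multiplicity of $V_\lambda^*$ in the index of $R$ is

$$\sum_w\operatorname{sgn}(w)\dim V_\lambda[\rho-w\rho].$$

This is the coefficient of $e^\rho$ in Weyl's formula

$$\operatorname{ch}V_\lambda\cdot\sum_w\operatorname{sgn}(w)e^{w\rho}=\sum_w\operatorname{sgn}(w)e^{w(\lambda+\rho)}.$$

It equals $1$ if $\lambda=0$ and $0$ otherwise. The theorem is proved. ∎

## 5. Complements

Nothing in this section is needed for the theorem.

### 5.1. Other partitions of unity

In [VY, Lemma 10.5 and Theorem 10.6], the arrows are weighted by commuting invariant operators with the following properties.

- They commute modulo compact operators with $C(\mathcal X_q)$, with $\pi(\mathcal O)$, and with the arrows.
- They satisfy quadratic relations that make the signed $3\times3$ matrix of weights orthogonal.
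- The weight of an arrow involving $u_i$ multiplies a certain algebra $\mathbb J_i$ into the compact operators.

To describe $\mathbb J_i$, let $\mathbb K_i$ be the norm closure of the operators between weight spaces that are supported, on both sides, on a bounded range of $J_i$. Then $\mathbb J_i$ consists of the elements of $\mathbb K_i$ that are multipliers of $\mathbb K_{3-i}$.

Our weights have these properties, the last because $x_i\mathbf 1_{[0,r]}(J_i)$ is compact. So, up to a compact perturbation, $\mathbf F$ is the operator of [VY, Theorem 10.6] for an explicit choice of weights.

The proof also covers every other choice. By (7), $\mathbb K_2$ is unchanged if $J_2$ is replaced by $\ell=\Lambda-J_1$. Since $u_1$ commutes with $\ell$, it is a multiplier of $\mathbb K_2$. Conjugating by $\sigma$ shows that $u_2$ is a multiplier of $\mathbb K_1$. The operators $u_i$ and $M$ are multipliers of $\mathbb K_i$, since they shift $J_i$ by bounded amounts.

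Bounding both $\ell$ and $J_1$ bounds $\Lambda$. Hence $\mathbb K_1\mathbb K_2$ consists of compact operators, and $\mathbb J_i=\mathbb K_i$. The proof of Lemma 1 puts every defect of colour $i$ in $\mathbb K_i$, and (12) then gives $Y\in\mathbb K_1+\mathbb K_2$. So any admissible weights make all the error terms in (13) compact, and Section 4 applies modulo compact operators.

### 5.2. A spectral triple

On the same Hilbert space, put

$$
D=\begin{pmatrix}0&D_+^*\\D_+&0\end{pmatrix},\qquad
D_+=\begin{pmatrix}J_1u_1&0&J_2u_2^{*2}\\J_2u_2&J_1u_1^{*2}&0\\0&J_2u_2&J_1u_1\end{pmatrix}.
$$

This is a direct sum of finite Hermitian matrices, so it defines a self-adjoint operator. It commutes with $SU_q(3)$ and with $\Lambda$.

**Corollary.** *The operator $D$ has bounded commutators with $\mathcal O(\mathcal X_q)$ and $\pi(\mathcal O)$, and $(1+D^2)^{-1/2}\in\mathcal L^p$ for all $p>6$. Its bounded transform $D(1+D^2)^{-1/2}$ represents the equivariant class of $\mathbf F$.*

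*Proof.* The commutators are bounded by Lemma 1.

For $0\le t\le1$, let $G_t=t\mathbf F+(1-t)\Lambda^{-1}D$. By (9), $G_t$ is congruent to a walk matrix. The lower left block of its symbol has the form

$$\begin{pmatrix}a&-e&g\\b&h&-e\\0&b&a\end{pmatrix}.$$

Here $a,b,e,g,h\ge0$ on $[0,1]$. Moreover $a,h>0$ for $x>0$, and $b,g>0$ for $x<1$. Its determinant $a^2h+2abe+b^2g$ is therefore positive on $[0,1]$. The Cayley–Hamilton identity for the full symbol now gives a parametrix for $G_t$.

Thus $(G_t)$ is a norm-continuous path of odd, invariant, self-adjoint Fredholm operators. By (13), they commute with $C(\mathcal X_q)$ and $\pi(\mathcal O)$ modulo compact operators. Apply an odd continuous function that equals $\operatorname{sgn}$ outside a sufficiently small neighbourhood of $0$. Up to compact perturbations, this gives a homotopy of cycles from $\operatorname{sgn}G_0=\operatorname{sgn}D$ to $\mathbf F$.

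Finally, $|D|=\Lambda|G_0|\ge c\Lambda$ on the complement of the finite-dimensional kernel, for some $c>0$. This proves summability and shows that $D(1+D^2)^{-1/2}-\operatorname{sgn}D$ is compact. ∎
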